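\documentclass[12pt]{amsart}

\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ques}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{setup}[thm]{Setup}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\Xb}{\overline{X}}
\newcommand{\Sb}{\overline{S}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\length}{\operatorname{length}}
\newcommand{\reg}{{\rm reg}}

\title[A reverse Miyaoka inequality for singular subvarieties]
{A reverse Miyaoka inequality for singular subvarieties of manifolds with nef cotangent bundle}
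\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Submanifolds of a manifold with nef cotangent bundle satisfy $c_2\le c_1^2$. We extend this inequality to minimal models of arbitrarily singular subvarieties. For surfaces it reads $K^2\ge 6\chi$, the inequality conjectured by Reid when the ambient manifold is an abelian variety. In higher dimensions it holds against nef divisors coming from the normalization of the subvariety, or from a small modification of it. The proof uses sheaves of principal parts and Stein deformations of minimal resolutions.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

By the work of Fulton--Lazarsfeld \cite{FL83} and Demailly--Peternell--Schneider \cite{DPS94}, an $n$-dimensional projective manifold $X$ with nef cotangent bundle satisfies
\begin{equation}
\label{eq-reverse}
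\big(c_1(X)^2-c_2(X)\big)\cdot H_1\cdots H_{n-2}\ge 0
\end{equation}
for all nef divisors $H_1,\ldots,H_{n-2}$. Miyaoka's inequality \cite{Miy87} bounds $c_2$ from below by $c_1^2/3$, so we call \eqref{eq-reverse} the \emph{reverse Miyaoka inequality}. It applies to every projective submanifold of a manifold $Y$ with nef cotangent bundle. This argument says nothing about a singular subvariety of $Y$: its minimal model may contain rational curves, and then its cotangent bundle is not nef.

The singular case has been studied mainly for surfaces in abelian varieties. By Noether's formula, \eqref{eq-reverse} for a surface is equivalent to
\begin{equation}
\label{eq-reid}
K_X^2\ge 6\chi(\OO_X).
\end{equation}
Reid \cite{Rei79} conjectured \eqref{eq-reid} for minimal surfaces whose Albanese map is birational onto its image. When the Albanese map is only generically finite, the optimal bound is the Severi inequality $K_X^2\ge4\chi(\OO_X)$, proved by Manetti \cite{Man03} for ample $K_X$ and by Pardini \cite{Par05} in general. In the birational case, Barja, Pardini and Stoppino \cite{BPS20} obtained $K_X^2\ge5\chi(\OO_X)$, and Du and Ling \cite{DL26} have recently proved a sharp inequality and described its equality case. The arguments of \cite{Par05, BPS20} rely on the multiplication maps of the abelian variety.

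In this paper, we show that neither a group structure nor \'etale covers are needed. The only property of $Y$ that we use is the nefness of its cotangent bundle. Thus $Y$ may be simply connected, as are the complete intersections with ample cotangent bundle of \cite{BD18, Xie18}.

We begin with surfaces. Write $s_2:=c_1^2-c_2$. If $f\colon X\to Y$ is birational onto its image, we denote by $\mathcal{N}_f$ the Nash cotangent bundle of $f(X)$ (see Subsection~\ref{subsec-nash}).

\begin{thm}
\label{thm-surface}
Let $X$ be a minimal smooth projective surface, and let $f\colon X\to Y$ be a morphism to a smooth variety which is birational onto its image. If $\Omega_Y|_{f(X)}$ is nef, then
\[
c_1(X)^2-c_2(X)\ \ge\ s_2(\mathcal{N}_f)\ \ge\ 0.
\]
In particular, $K_X^2\ge 6\chi(\OO_X)$, with strict inequality if $\Omega_Y|_{f(X)}$ is ample.
\end{thm}

The same holds in every dimension for a natural class of polarizations.

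\begin{thm}
\label{thm-general}
Let $X$ be a projective variety of dimension $n\ge2$ with terminal singularities, and let $f\colon X\to Y$ be a morphism to a smooth variety which is birational onto its image. Assume that $\Omega_Y|_{f(X)}$ is nef. Let
\[
f\colon X\xrightarrow{\ \pi\ }X^{\flat}\xrightarrow{\ g\ }Y
\]
be a factorization such that $X^\flat$ is normal and projective, $\pi$ is birational, $K_X$ is $\pi$-nef, and $g$ contracts no divisor. If $H_1,\ldots,H_{n-2}$ are pullbacks of nef Cartier divisors on $X^\flat$, then
\[
\big(c_1(X)^2-c_2(X)\big)\cdot H_1\cdots H_{n-2}\ \ge\ s_2(\mathcal{N}_f)\cdot H_1\cdots H_{n-2}\ \ge\ 0 .
\]
\end{thm}

If $K_X$ is nef, one can always take the normalization of $f(X)$ as $X^\flat$. Hence there is no condition on the singularities of $f(X)$, and $f$ may contract divisors.

For normal surfaces, the comparison with the Nash bundle requires no positivity at all.

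\begin{thm}
\label{thm-normal}
Let $V$ be a normal projective surface in a smooth variety $Y$, and let $f\colon X\to V\subset Y$ be its minimal resolution. Then $c_1(X)^2-c_2(X)\ge s_2(\mathcal{N}_f)$.
\end{thm}

Taking the canonical divisor as the polarization in Theorem~\ref{thm-general} gives the following.

\begin{cor}
\label{cor-canonical}
Let $X^\flat$ be a projective variety of dimension $n\ge2$ with canonical singularities and nef canonical divisor, and let $X\to X^\flat$ be a crepant terminalization. Assume that there is a morphism $g\colon X^\flat\to Y$ to a smooth variety which is birational onto its image and contracts no divisor, and that $\Omega_Y|_{g(X^\flat)}$ is nef. Then
\[
K_X^n\ge c_2(X)\cdot K_X^{n-2}.
\]
If $n=3$, then $K_X^3\ge 24\,\chi(\omega_X)$.
\end{cor}

Let us outline the proofs, for simplicity when $n=2$. The number $c_1^2-c_2$ governs the Euler characteristics of the symmetric powers of $\Omega_X$, and hence those of the bundles of principal parts, which are filtered by them. Principal parts are easier to control, because they are quotients of a sheaf on $X\times X$. We compare them with the infinitesimal neighborhoods of the fiber product over $Y$. There are two errors. The first is supported on the curves along which $f$ is not an embedding, and it is controlled by the nefness of $\Omega_Y$. The second comes from the curves contracted by $f$. We show that it has the right sign by deforming a neighborhood of these curves to a Stein surface, which is possible by the theorems of Laufer \cite{Lau79, Lau80} and Bogomolov--de Oliveira \cite{BdO97}. The use of the normal cone of the diagonal for singular varieties goes back to Johnson \cite{Joh78}, and length computations in one-parameter families of the kind we use appear in Wahl's work on smoothings \cite{Wah81}.

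\begin{rem}
\label{rem-scope}
For surfaces with birational Albanese map we refer to \cite{DL26}, and we do not claim \eqref{eq-reid} as new in that case. We also do not settle its higher-dimensional analogue $K_X^n\ge(n+1)!\,\chi(\omega_X)$. Corollary~\ref{cor-canonical} gives it only for $n=3$, and only when the canonical model has no contracted divisor (see Subsection~\ref{subsec-open}).
\end{rem}

\section{Preliminary results}

\subsection{Notation and conventions}

We work over $\C$, and varieties are reduced and irreducible. For a vector bundle $\mathcal{E}$, we denote by $\PP(\mathcal{E})$ the bundle of its one-dimensional quotients. The bundle $\mathcal{E}$ is nef (resp.~ample) if $\OO_{\PP(\mathcal{E})}(1)$ is. If $\mathcal{E}$ has rank $n$ on a projective surface, then $\OO_{\PP(\mathcal{E})}(1)^{n+1}=s_2(\mathcal{E})$. The exterior tensor product is denoted by $\boxtimes$. The constants implicit in $O(\cdot)$ never depend on the indices $i$ and $j$.

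A variety $X$ with terminal singularities is smooth in codimension two. Thus $s_2(\Omega_{X_\reg})$ defines a class $c_1(X)^2-c_2(X)$ in the Chow group $A_{n-2}(X_\reg)=A_{n-2}(X)$, which can be intersected with Cartier divisors.

We use the following standard estimates.

\begin{lem}[{\cite[Theorems 1.1.24 and 1.4.40]{Laz04}}]
\label{lem-asymptotic}
Let $L$ be a line bundle on a projective scheme, and let $\mathcal{G}$ be a coherent sheaf whose support has dimension at most $d$.
\begin{enumerate}[label=$(\arabic*)$]
\item If the support of $\mathcal{G}$ is a $d$-dimensional variety $T$ and $\mathcal{G}$ has length one at the generic point of $T$, then
\[
\chi(\mathcal{G}\otimes L^i)=(L^d\cdot T)\,\frac{i^d}{d!}+O(i^{d-1}).
\]
\item If $L$ is nef, then $h^1(\mathcal{G}\otimes L^i)=O(i^{d-1})$.
\end{enumerate}
\end{lem}

\subsection{The Nash bundle}
\label{subsec-nash}

Let $f\colon X\to Y$ be a morphism from an $n$-dimensional projective variety to a smooth variety which is birational onto its image. On a dense open set, $\Omega_X$ is a quotient bundle of $f^*\Omega_Y$. This defines a rational section of the Grassmann bundle of rank $n$ quotients. By resolving it, we obtain a birational morphism $\mu\colon X'\to X$ from a smooth projective variety and a rank $n$ quotient bundle
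\[
\mu^*f^*\Omega_Y\twoheadrightarrow\mathcal{N}_f .
\]
For Cartier divisors $H_k$ on $X$, we set
\[
s_2(\mathcal{N}_f)\cdot H_1\cdots H_{n-2}:=s_2(\mathcal{N}_f)\cdot\mu^*H_1\cdots\mu^*H_{n-2}.
\]
By the projection formula, this number does not depend on $\mu$.

\subsection{Principal parts}
\label{subsec-principal}

Let $X$ be an $n$-dimensional manifold and let $S\subset X$ be a smooth surface. Let $\mathcal{I}$ be the ideal of the graph of the inclusion in $X\times S$, and let $q\colon X\times S\to S$ be the projection. For $j\ge1$, we set
\[
\mathcal{P}_j:=q_*\big((\omega_X\boxtimes\omega_S)\otimes\OO_{X\times S}/\mathcal{I}^j\big).
\]
Thus $\mathcal{P}_j=J^{j-1}(\omega_X)|_S\otimes\omega_S$, where $J^{j-1}$ denotes the bundle of jets of order $j-1$. Local sections $\alpha$ of $\omega_X$ and $\beta$ of $\omega_S$ define a local section $[\alpha,\beta]$ of $\mathcal{P}_j$, the class of $\alpha\boxtimes\beta$. The two canonical bundles do not affect the asymptotics below, but they are essential in Proposition~\ref{prop-local}.

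The bundle $\mathcal{P}_j$ has a filtration with graded pieces $(\Sym^i\Omega_X\otimes\omega_X)|_S\otimes\omega_S$ for $0\le i<j$. If $S$ is projective, we apply Lemma~\ref{lem-asymptotic}~(1) on $\PP(\Omega_X|_S)$ and sum over $i$ to get
\begin{equation}
\label{eq-chi-P}
\chi(S,\mathcal{P}_j)=s_2(\Omega_X|_S)\,\frac{j^{n+2}}{(n+2)!}+O(j^{n+1}).
\end{equation}

\subsection{Deformations of minimal resolutions}
\label{subsec-laufer}

In this subsection we work in the analytic category. By a \emph{minimal exceptional curve} in a smooth surface, we mean a connected compact curve $E$ whose intersection matrix is negative definite and none of whose components is a smooth rational curve of self-intersection $-1$.

\begin{thm}[{\cite{Lau79, Lau80, Rie76}, see also \cite{BdO97}}]
\label{thm-laufer}
Let $E$ be a minimal exceptional curve in a smooth surface $S$. There exist a ball $Q\subset\C^d$ centered at $0$ and a holomorphic submersion $\mathcal{W}\to Q$, whose fiber over $0$ is a neighborhood of $E$ in $S$, with the following properties.
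\begin{enumerate}[label=$(\arabic*)$]
\item Every holomorphic submersion onto $(\C^k,0)$ whose central fiber is a neighborhood of $E$ in $S$ is isomorphic, near $E$, to the pullback of $\mathcal{W}$ by a holomorphic map $(\C^k,0)\to(Q,0)$.
\item There is a proper holomorphic map $\mathcal{W}\to\mathcal{V}$ over $Q$ whose fibers of positive dimension are the maximal connected compact curves in the fibers of $\mathcal{W}\to Q$. Their union is proper over $Q$, and $E$ is the only one over $0$.
\item The fibers of $\mathcal{W}\to Q$ outside a proper analytic subset of $Q$ contain no compact curve.
\end{enumerate}
\end{thm}

Here (1) is the existence of a versal deformation with smooth base \cite{Lau80}. The map in (2) is the relative Remmert reduction, which exists after shrinking \cite{Rie76}. Statement (3) says that the general fiber is Stein \cite{Lau79, BdO97}, and this is where minimality is needed.

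For a coherent sheaf $\mathcal{F}$ on a complex space containing $E$, we denote by $H^i(E;\mathcal{F})$ the direct limit of $H^i(U,\mathcal{F})$ over the neighborhoods $U$ of $E$. Suppose that $E$ is the fiber of a proper map $\Pi$ over a point $v$. Then $H^i(E;\mathcal{F})=(R^i\Pi_*\mathcal{F})_v$. This is a finitely generated module over the local ring at $v$, and it vanishes for $i\ge2$ since $\dim E=1$. In particular, $H^1(E;-)$ is right exact. Finally, the Grauert--Riemenschneider theorem \cite{GR70} gives
\begin{equation}
\label{eq-GR}
H^1(E;\omega_S)=0.
\end{equation}

\section{Principal parts on singular varieties}

In this section, we estimate the two errors described in the introduction.

\subsection{Finite birational morphisms}

\begin{setup}
\label{setup-finite}
Let $\nu\colon\Xb\to Y$ be a finite morphism from an $n$-dimensional projective variety to a smooth variety. Let $Y^\circ\subset Y$ be an open set such that $\Xb^\circ:=\nu^{-1}(Y^\circ)$ is smooth and $\Xb^\circ\to Y^\circ$ is a closed immersion. Let $\iota\colon\Sb\to\Xb$ be a morphism from a projective surface such that $\Sb^\circ:=\iota^{-1}(\Xb^\circ)$ is not empty. Let $\mathcal{M}$ be a coherent sheaf on $\Xb\times\Sb$ which is invertible on $\Xb^\circ\times\Sb^\circ$.

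We denote by $\fa$ the ideal of $Z:=\Xb\times_Y\Sb$ in $\Xb\times\Sb$. The projection $p\colon\Xb\times\Sb\to\Sb$ is finite on $Z$, and we set
\[
\overline{\mathcal{P}}_j:=p_*(\mathcal{M}/\fa^j\mathcal{M})/\text{torsion}.
\]
Put $\mathcal{E}:=\iota^*\nu^*\Omega_Y$, and let $T\subset\PP(\mathcal{E})$ be the closure of $\PP(\iota^*\Omega_{\Xb^\circ})$. This is a variety of dimension $n+1$. We set $\sigma:=\OO_{\PP(\mathcal{E})}(1)^{n+1}\cdot T$.
\end{setup}

Over $\Sb^\circ$, the scheme $Z$ is the graph of $\iota$.

\begin{prop}
\label{prop-finite}
Under Setup~\ref{setup-finite}, assume that $\mathcal{E}$ is nef or that $\Sb\setminus\Sb^\circ$ is finite. Then
\[
\chi(\Sb,\overline{\mathcal{P}}_j)\ge\sigma\,\frac{j^{n+2}}{(n+2)!}-O(j^{n+1}).
\]
\end{prop}

\begin{proof}
Set $G_i:=p_*(\fa^i\mathcal{M}/\fa^{i+1}\mathcal{M})$. The ideal $\fa$ is generated by the pullback of the ideal of the diagonal of $Y$, so $\fa/\fa^2$ is a quotient of $p^*\mathcal{E}|_Z$. Therefore $G:=\bigoplus_iG_i$ is a graded $\Sym\mathcal{E}$-module generated by $G_0$. Let $\mathcal{G}$ be the associated coherent sheaf on $\PP(\mathcal{E})$. Its support lies in the image of $\operatorname{Proj}\bigoplus_i\fa^i/\fa^{i+1}$. This scheme is the exceptional divisor of a blow-up of the $(n+2)$-dimensional variety $\Xb\times\Sb$. Hence
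\begin{equation}
\label{eq-support}
\dim\operatorname{Supp}\mathcal{G}\le n+1.
\end{equation}

Let $G_i'\subset G_i$ be the torsion subsheaf and put $G_i'':=G_i/G_i'$. The sum $\bigoplus_iG_i'$ is a graded submodule of $G$, and so it is finitely generated. Let $\mathcal{G}'$ and $\mathcal{G}''$ be the sheaves on $\PP(\mathcal{E})$ associated with $\bigoplus_iG'_i$ and $\bigoplus_iG''_i$. For $i\gg0$, Serre's theorems identify the cohomology of $G_i'$ and $G_i''$ with that of $\mathcal{G}'(i)$ and $\mathcal{G}''(i)$.

Over $\Sb^\circ$, the sheaf $G_i$ is the tensor product of $\iota^*\Sym^i\Omega_{\Xb^\circ}$ with a line bundle independent of $i$. Thus $\mathcal{G}''$ is a line bundle on $T$ over $\Sb^\circ$. Since it has no $\OO_{\Sb}$-torsion, its support is exactly $T$. By Lemma~\ref{lem-asymptotic}~(1),
\begin{equation}
\label{eq-free-part}
\chi(G_i'')=\sigma\,\frac{i^{n+1}}{(n+1)!}+O(i^n).
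\end{equation}
We also have
\begin{equation}
\label{eq-torsion-part}
h^1(G_i')=O(i^n).
\end{equation}
Indeed, if $\mathcal{E}$ is nef, this follows from \eqref{eq-support} and Lemma~\ref{lem-asymptotic}~(2). If $\Sb\setminus\Sb^\circ$ is finite, then $G_i'$ has finite support and $h^1(G_i')=0$.

Now filter $\overline{\mathcal{P}}_j$ by the images of the sheaves $p_*(\fa^i\mathcal{M}/\fa^j\mathcal{M})$ for $0\le i\le j$. Since $p$ is finite on $Z$, the $i$-th graded piece is a quotient $G_i/N_{i,j}$ of $G_i$. At the generic point of $\Sb$ there is no torsion to remove, so $N_{i,j}\subset G_i'$. In particular, the support of $N_{i,j}$ has dimension at most one. It follows that $H^2(N_{i,j})=0$, and that $H^1(G_i')\to H^1(G_i'/N_{i,j})$ is surjective. Therefore
\[
\chi(G_i/N_{i,j})=\chi(G_i'')+\chi(G_i'/N_{i,j})\ge\chi(G_i'')-h^1(G_i').
\]
The right-hand side does not depend on $j$. We conclude by summing over $0\le i<j$ and using \eqref{eq-free-part} and \eqref{eq-torsion-part}.
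\end{proof}

\subsection{Exceptional curves}

The next inequality holds for every $j$, with no error term.

\begin{prop}
\label{prop-local}
Let $X$ be an $n$-dimensional complex manifold, let $S\subset X$ be the fiber over $0$ of a holomorphic submersion $z\colon X\to\C^{n-2}$, and let $E\subset S$ be a minimal exceptional curve. Let $W_j\subset H^0(E;\mathcal{P}_j)$ be the linear span of the sections $[\alpha,\beta]$ with $\alpha\in H^0(E;\omega_X)$ and $\beta\in H^0(E;\omega_S)$. Then
\[
\dim H^0(E;\mathcal{P}_j)/W_j\ \ge\ \dim H^1(E;\mathcal{P}_j).
\]
\end{prop}

\begin{proof}
\emph{Step 1: a deformation of the pair $(X,S)$.}
Let $\mathcal{W}\to Q$ be as in Theorem~\ref{thm-laufer}. Near $E$, the family $z$ is the pullback of $\mathcal{W}$ by a map $\varphi\colon(\C^{n-2},0)\to(Q,0)$. By Theorem~\ref{thm-laufer}~(3), there is a vector $w\in\C^d$ such that the fiber of $\mathcal{W}$ over $tw$ contains no compact curve for $0<|t|\ll1$. Let $\mathcal{X}$ be the pullback of $\mathcal{W}$ by the map
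\[
(z,t)\longmapsto\varphi(z)+tw,
\]
defined on a small ball in $\C^{n-2}\times\C$, and put $\mathcal{S}:=\{z=0\}\subset\mathcal{X}$. The function $t$ is a submersion on $\mathcal{X}$ and on $\mathcal{S}$. Near $E$, its zero fibers are $X$ and $S$. We denote its relative canonical bundles by $\omega_{\mathcal{X}/\C}$ and $\omega_{\mathcal{S}/\C}$.

By base change from Theorem~\ref{thm-laufer}~(2), both $\mathcal{X}$ and $\mathcal{S}$ have proper maps of which $E$ is a fiber, and $z$ and $t$ are functions on the targets. For $\mathcal{S}$, the curve $E$ is the only fiber of positive dimension. The first direct image of a coherent sheaf $\mathcal{F}$ on $\mathcal{S}$ is therefore supported at one point, and so
\begin{equation}
\label{eq-finite-dim}
\dim H^1(E;\mathcal{F})<\infty.
\end{equation}

\emph{Step 2: canonical forms extend.}
By adjunction, $\omega_{\mathcal{X}/\C}|_S\cong\omega_S$. The right exactness of $H^1(E;-)$ and \eqref{eq-GR} give
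\[
H^1(E;\omega_{\mathcal{X}/\C})\big/(z,t)\,H^1(E;\omega_{\mathcal{X}/\C})\cong H^1(E;\omega_S)=0.
\]
Hence $H^1(E;\omega_{\mathcal{X}/\C})=0$ by Nakayama's lemma. In the same way, $H^1(E;\omega_{\mathcal{S}/\C})=0$. Thus the restriction maps to $t=0$,
\[
H^0(E;\omega_{\mathcal{X}/\C})\to H^0(E;\omega_X)
\quad\text{and}\quad
H^0(E;\omega_{\mathcal{S}/\C})\to H^0(E;\omega_S),
\]
are surjective.

\emph{Step 3: the sections that do not extend.}
Consider the vector bundle
\[
\mathcal{B}:=J^{j-1}_{\mathcal{X}/\C}(\omega_{\mathcal{X}/\C})|_{\mathcal{S}}\otimes\omega_{\mathcal{S}/\C}
\]
on $\mathcal{S}$, where the jets are taken along the fibers of $t$. Its restriction to $S$ is $\mathcal{P}_j$. Set $R:=H^1(E;\mathcal{B})$. Multiplication by $t$ yields an exact sequence
\[
H^0(E;\mathcal{B})\xrightarrow{\ r\ }H^0(E;\mathcal{P}_j)\to R\xrightarrow{\ t\ }R\to H^1(E;\mathcal{P}_j)\to0.
\]
By \eqref{eq-finite-dim}, the kernel and the cokernel of $t\colon R\to R$ have the same dimension. Therefore the image of $r$ has codimension $\dim H^1(E;\mathcal{P}_j)$.

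By Step 2, any $\alpha\in H^0(E;\omega_X)$ and $\beta\in H^0(E;\omega_S)$ have extensions $\widetilde\alpha$ to $\mathcal{X}$ and $\widetilde\beta$ to $\mathcal{S}$. The relative jet of $\widetilde\alpha$, restricted to $\mathcal{S}$ and multiplied by $\widetilde\beta$, is a section of $\mathcal{B}$ which $r$ sends to $[\alpha,\beta]$. Hence $W_j$ lies in the image of $r$, and the inequality follows.
\end{proof}

\section{The reverse Miyaoka inequality and proofs of main results}

\subsection{Comparison with the Nash bundle}

\begin{setup}
\label{setup-global}
Let $X$ be a projective variety of dimension $n\ge2$ with terminal singularities. Let $f\colon X\to Y$ be a morphism to a smooth variety which is birational onto its image $V$, and let $\nu\colon\Xb\to V\subset Y$ be the normalization. Consider a factorization
\[
f\colon X\xrightarrow{\ \pi\ }X^\flat\xrightarrow{\ h\ }\Xb\xrightarrow{\ \nu\ }Y,
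\]
where $X^\flat$ is normal and projective, $\pi$ is birational, $K_X$ is $\pi$-nef, and $h$ contracts no divisor. Let $A_1,\ldots,A_{n-2}$ be very ample divisors on $X^\flat$, and put $H_k:=\pi^*A_k$.
\end{setup}

\begin{prop}
\label{prop-main}
Under Setup~\ref{setup-global}, assume one of the following:
\begin{enumerate}[label=$(\arabic*)$]
\item $\Omega_Y|_V$ is nef.
\item $n=2$ and $V$ is normal.
\end{enumerate}
Then
\[
\big(c_1(X)^2-c_2(X)\big)\cdot H_1\cdots H_{n-2}\ge s_2(\mathcal{N}_f)\cdot H_1\cdots H_{n-2}.
\]
In case $(1)$, the right-hand side is nonnegative.
\end{prop}

\begin{proof}
\emph{Step 1: a general surface.}
Let $\Sb\subset X^\flat$ be the intersection of general members of the linear systems $|A_k|$, and let $S:=\pi^{-1}(\Sb)$. If $n=2$, this means that $\Sb=X^\flat$ and $S=X$. By Bertini's theorem, $\Sb$ is an integral surface, $S$ is a smooth connected surface contained in $X_\reg$, and $\pi\colon S\to\Sb$ is birational. We have
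\begin{equation}
\label{eq-left}
s_2(\Omega_X|_S)=\big(c_1(X)^2-c_2(X)\big)\cdot H_1\cdots H_{n-2}.
\end{equation}

The set of points of $X^\flat$ over which $\pi$ is not an isomorphism has codimension at least two, because $X^\flat$ is normal. The exceptional locus of $h$ has codimension at least two by assumption. Hence the union of these two sets meets $\Sb$ in a finite set $\Sigma$.

Let $s\in\Sigma$ and $E:=\pi^{-1}(s)$. Then $E$ is connected and contained in $S$. Suppose that it is a curve. Its intersection matrix is negative definite, and each component $C$ satisfies $K_S\cdot C=K_X\cdot C\ge0$ by adjunction. Thus $E$ is a minimal exceptional curve. Moreover, local equations at $s$ of the chosen members of $|A_k|$ define a submersion from a neighborhood of $E$ in $X$ to $\C^{n-2}$ whose zero fiber is $S$. So Proposition~\ref{prop-local} applies to $E$.

\emph{Step 2: the finite part.}
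We use Setup~\ref{setup-finite} with
\[
\iota:=h|_{\Sb},\qquad \overline\omega:=(h\circ\pi)_*\omega_X,\qquad
\mathcal{M}:=\overline\omega\boxtimes\pi_*\omega_S.
\]
The open set $Y^\circ$ is fixed before $\Sb$ is chosen, and is so small that $X\to\Xb$ is an isomorphism over $\Xb^\circ$. In case (1), the bundle $\mathcal{E}$ is nef. In case (2), we have $X^\flat=\Xb=V$ and $\pi$ is the minimal resolution, so we can take $\Xb^\circ=V_\reg$, whose complement is finite. In both cases, Proposition~\ref{prop-finite} gives
\begin{equation}
\label{eq-lower}
\chi(\Sb,\overline{\mathcal{P}}_j)\ge\sigma\,\frac{j^{n+2}}{(n+2)!}-O(j^{n+1}).
\end{equation}

Let $\mu\colon X'\to X$ be as in Subsection~\ref{subsec-nash}. Since $\Sb$ is general, $S':=\mu^{-1}(S)$ is an integral surface birational to $\Sb$. The natural map $\PP(\mathcal{N}_f|_{S'})\to T$ is birational and compatible with the tautological line bundles. Hence
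\begin{equation}
\label{eq-right}
\sigma=s_2(\mathcal{N}_f)\cdot H_1\cdots H_{n-2}.
\end{equation}
In case (1), we have $\sigma\ge0$ because $\OO_{\PP(\mathcal{E})}(1)$ is nef.

\emph{Step 3: the exceptional part.}
We claim that
\begin{equation}
\label{eq-compare}
\chi(S,\mathcal{P}_j)\ge\chi(\Sb,\overline{\mathcal{P}}_j)\quad\text{for all }j\ge1.
\end{equation}
Under the natural map $X_\reg\times S\to\Xb\times\Sb$, the ideal $\fa$ pulls back into the ideal $\mathcal{I}$ of Subsection~\ref{subsec-principal}, and sections of $\mathcal{M}$ pull back to sections of $\omega_X\boxtimes\omega_S$. We obtain a homomorphism
\[
\theta\colon p_*(\mathcal{M}/\fa^j\mathcal{M})\longrightarrow\pi_*\mathcal{P}_j.
\]
It is an isomorphism over $\Sb^\circ$, and its target is torsion-free. Thus its image is isomorphic to $\overline{\mathcal{P}}_j$.

If $s\notin\Sigma$, then $X\to\Xb$ is an isomorphism over a neighborhood of $\iota(s)$, and $S\to\Sb$ is an isomorphism over a neighborhood of $s$. Near $s$, the map $\theta$ is then the direct image of the surjection $\mathcal{M}/\fa^j\mathcal{M}\to\mathcal{M}/\mathcal{I}^j\mathcal{M}$. It is surjective there because $p$ is finite on $Z$. Hence the cokernel $\mathcal{C}_j$ of $\theta$ is supported on $\Sigma$. The same is true of $R^1\pi_*\mathcal{P}_j$, and the Leray spectral sequence gives
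\[
\chi(S,\mathcal{P}_j)-\chi(\Sb,\overline{\mathcal{P}}_j)
=\sum_{s\in\Sigma}\Big(\length(\mathcal{C}_j)_s-\length(R^1\pi_*\mathcal{P}_j)_s\Big).
\]

We show that each term of this sum is nonnegative. This is clear if $E=\pi^{-1}(s)$ is a point, so assume that $E$ is a curve. The lengths can be computed with analytic stalks. The stalk at $s$ of the source of $\theta$ is the direct sum of the stalks of $\mathcal{M}/\fa^j\mathcal{M}$ at the finitely many points $(x,s)\in Z$. The map $\theta$ vanishes on the summands with $x\ne\iota(s)$. The summand with $x=\iota(s)$ is a finitely generated $\OO_{\Sb,s}$-module, and modulo the maximal ideal it is spanned by the elements $\alpha\boxtimes\beta$ with $\alpha\in\overline\omega_x$ and $\beta\in(\pi_*\omega_S)_s$. By Nakayama's lemma, these elements generate it over $\OO_{\Sb,s}$. They even span it over $\C$, since the coefficients can be absorbed into $\beta$.

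Each such $\alpha$ defines an element of $H^0(E;\omega_X)$, and each such $\beta$ is an element of $H^0(E;\omega_S)$. Therefore the image of $\theta_s$ is contained in $W_j$. By Proposition~\ref{prop-local},
\[
\length(\mathcal{C}_j)_s\ge\dim H^0(E;\mathcal{P}_j)/W_j\ge\dim H^1(E;\mathcal{P}_j)=\length(R^1\pi_*\mathcal{P}_j)_s .
\]
This proves \eqref{eq-compare}.

Combining \eqref{eq-chi-P}, \eqref{eq-compare} and \eqref{eq-lower}, and letting $j\to\infty$, we get $s_2(\Omega_X|_S)\ge\sigma$. By \eqref{eq-left} and \eqref{eq-right}, this is the required inequality.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm-surface}--\ref{thm-normal} and Corollary~\ref{cor-canonical}}

\begin{proof}[Proof of Theorem~\ref{thm-general}]
Since $X^\flat$ is normal, $g$ factors through the normalization of $f(X)$, and we are in Setup~\ref{setup-global}. Proposition~\ref{prop-main}~(1) gives both inequalities when the $H_k$ are pullbacks of very ample divisors. By multilinearity they hold for pullbacks of ample $\Q$-divisors, and by continuity for pullbacks of nef divisors.
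\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-surface}]
Let $X^\flat$ be the normalization of $f(X)$. A curve contracted by $\pi\colon X\to X^\flat$ has negative self-intersection and is not a $(-1)$-curve, so $K_X$ is $\pi$-nef. The displayed inequalities follow from Theorem~\ref{thm-general}, and Noether's formula gives $c_1(X)^2-c_2(X)=2K_X^2-12\chi(\OO_X)$. If $\Omega_Y|_{f(X)}$ is ample, then so is its finite pullback $\mathcal{E}$ to $\Sb=X^\flat$. In this case $s_2(\mathcal{N}_f)=\sigma>0$ by \eqref{eq-right}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-normal}]
This is Proposition~\ref{prop-main}~(2) with $X^\flat=V$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-canonical}]
The divisor $K_X$ is the pullback of $K_{X^\flat}$. Hence Theorem~\ref{thm-general} applies with every $H_k$ equal to a sufficiently divisible multiple of $K_X$, and gives the first inequality. If $n=3$, the Riemann--Roch formula for terminal threefolds \cite[Section 10]{Rei87} states that
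\[
K_X\cdot c_2(X)=24\,\chi(\omega_X)+\sum_{k}\Big(r_k-\frac1{r_k}\Big),
\]
where the positive integers $r_k$ are the indices in the basket of singularities of $X$. Thus $K_X^3\ge K_X\cdot c_2(X)\ge24\,\chi(\omega_X)$.
\end{proof}

\section{Further remarks}

\subsection{Sharpness and the hypotheses}

A smooth ample divisor $X$ in an abelian variety satisfies $c_1(X)^2=c_2(X)$. Hence the constants in Theorems~\ref{thm-surface} and~\ref{thm-general} and in Corollary~\ref{cor-canonical} are optimal.

Minimality cannot be dropped, since blowing up a point of a surface lowers $c_1^2-c_2$ by two. Birationality cannot be weakened to finiteness. Indeed, let $L$ be an ample line bundle on an abelian surface. The double cover branched along a smooth member of $|2L|$ has $c_1^2=2L^2$ and $c_2=4L^2$.

The comparison with the Nash bundle can be strict. Let $V$ be a divisor in an abelian threefold whose only singularity is an ordinary point of multiplicity $m\ge2$, and let $X$ be its minimal resolution. Compared with a smooth divisor in the same class, $K^2$ drops by $m(m-2)^2$ and $\chi(\OO)$ drops by $\binom m3$. Hence
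\[
c_1(X)^2-c_2(X)=2m(m-2).
\]
On the other hand, $s_2(\mathcal{N}_f)=0$, because $\mathcal{N}_f$ is a rank two quotient of a trivial bundle of rank three. For $m=2$, equality holds in Theorem~\ref{thm-surface} although $\Omega_X$ is not nef.

\subsection{Arbitrary polarizations}
\label{subsec-open}

The restriction on the $H_k$ in Theorem~\ref{thm-general} ensures that the set $\Sigma$ in the proof of Proposition~\ref{prop-main} is finite. Suppose that $n\ge3$ and that the $H_k$ are ample on $X$. A divisor contracted by $f$ then meets $S$ in a curve, the cokernel of $\theta$ is supported on curves, and its Euler characteristic is no longer a length. Our argument gives no control of it.

\begin{ques}
Let $X$ be a projective variety with terminal singularities and nef canonical divisor, which maps birationally onto a subvariety of a projective manifold with nef cotangent bundle. Does \eqref{eq-reverse} hold for all nef divisors $H_1,\ldots,H_{n-2}$ on $X$?
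\end{ques}

By the proof of Corollary~\ref{cor-canonical}, a positive answer would give $K_X^3\ge24\,\chi(\omega_X)$ for every minimal threefold whose Albanese map is birational onto its image.

\end{document}
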